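\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Detours, splitting,\\ and strict monotonicity for the orthant model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orthant and half-orthant models are random directed graphs on $\Z^d$,
$d\ge 2$, in which the cluster of the origin is always infinite, but changes
its geometry at a critical parameter $p_c(d)$. Holmes and Salisbury proved that
$p_c(d)<p_c(d+1)$, using enhancements and a theory of discrete surfaces called
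terraces. We give a one-page proof that needs neither. It is a direct coupling
of the models in dimensions $d$ and $d+1$, and it also yields an explicit bound
on the gap between the two critical points.
\end{abstract}

\noindent{\bf Keywords:} percolation, random environment, orthant model,
critical point, coupling, stochastic domination.

\medskip

\noindent{\bf MSC2020:} 60K35
\tableofcontents

\section{Introduction}
This paper concerns two random directed graphs on $\Z^d$, the \emph{orthant
model} and the \emph{half-orthant model} (Examples \ref{exa:orthant} and
\ref{exa:horthant} below). In each of them a proportion $p$ of the sites permit
only steps that increase a coordinate, and one asks whether the remaining sites
let a path from the origin descend indefinitely. Holmes and Salisbury treated
the planar case in \cite{DRE,DRE2}, and showed in \cite{phase} that in every
dimension $d\ge 2$ the answer changes at a non-trivial critical point $p_c(d)$.
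For the shape of the cluster at larger values of $p$, see their paper
\cite{shape} and that of Beekenkamp \cite{Bk21}.

The main theorem of \cite{terraces} states that $p_c(d)$ increases strictly with
$d$. The proof there, which is the only one we know of, combines the enhancement
method of Aizenman and Grimmett \cite{AG91} with a long analysis of the surfaces
that block descent. Our purpose is to show that the theorem, in a quantitative
form, follows from an elementary coupling.

\subsection{Notation and Results}
Throughout, $d\ge 2$ and $[d]=\{1,\dots,d\}$. In any dimension we write $o$ for
the origin and $e_1,e_2,\dots$ for the standard basis vectors. In $\Z^d$, put
$\mc{E}_\pm=\{\pm e_i:i\in[d]\}$ and $\mc{E}=\mc{E}_+\cup\mc{E}_-$.

Given $p\in[0,1]$, declare each site of $\Z^d$ \emph{closed} with probability
$p$ and \emph{open} otherwise, independently of all other sites. The state of
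$x$ determines a set of steps $\mc{G}_x\subset\mc{E}$, and we draw an arrow from
$x$ to $x+e$ for each $e\in\mc{G}_x$. The two models differ only at open sites.

\begin{example}[Orthant model]
\label{exa:orthant}
$\mc{G}_x=\mc{E}_+$ if $x$ is closed, and $\mc{G}_x=\mc{E}_-$ if $x$ is open.
\end{example}

\begin{example}[Half-orthant model]
\label{exa:horthant}
$\mc{G}_x=\mc{E}_+$ if $x$ is closed, and $\mc{G}_x=\mc{E}$ if $x$ is open.
\end{example}

In either model, the cluster $\mc{C}_o$ consists of the endpoints of the
directed paths that start at $o$, and for $x\in\Z^d$ we set
\[
L_x=\inf\{k\in\Z:x+ke_1\in\mc{C}_o\}.
\]
The following theorem defines the critical point. It is the only result that we
use without proof, and it makes no comparison between dimensions.

\begin{theorem}[\cite{phase}]
\label{thm:phase}
For each $d\ge 2$ there is a number $p_c(d)\in(0,1)$ such that, in the
half-orthant model on $\Z^d$:
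\begin{enumerate}[\normalfont(I)]
\item if $p<p_c(d)$, then $\mc{C}_o=\Z^d$ a.s.;
\item if $p_c(d)<p<1$, then a.s.\ $L_x$ is finite for all $x\in\Z^d$.
\end{enumerate}
Moreover, if $p\in(0,1)$ and the orthant and half-orthant models are built from
the same open sites, then a.s.\ they give the same value to every $L_x$.
\end{theorem}

So in both models $p_c(d)$ is the threshold for finiteness of the $L_x$. As in
\cite{terraces}, this is what is meant by the critical point of the orthant
model. For $p\in[0,1]$, let
\begin{equation}
\label{gdef}
g_d(p)=p\Big(1-\big(1-p^{1/(d+1)}\big)^{d+1}\Big).
\end{equation}
The function $g_d$ is continuous, and $g_d(p)<p$ for $p\in(0,1)$. We prove the
following.

\begin{theorem}
\label{thm:main}
For the orthant and half-orthant models, and for every $d\ge 2$,
\[
p_c(d)\le g_d\big(p_c(d+1)\big)<p_c(d+1).
\]
\end{theorem}

The proof has two steps. Section \ref{sec:detours} is deterministic. It shows
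that a site of $\Z^d\times\{0\}$ is as useful as an open one if $d+1$ particular
sites of $\Z^d\times\{1\}$ are open. This gives every site a second chance, but
the second chances are dependent, since each site of the upper layer takes part
in $d+1$ of them. In Section \ref{sec:splitting} we remove the dependence by
splitting each site of the upper layer into $d+1$ independent coins, one for
each of its uses. The model in dimension $d+1$ then simulates the model in
dimension $d$ at the strictly smaller parameter $g_d(p)$.

Both steps have precedents. The use of two layers, and the same configuration of
$d+1$ sites, are taken from \cite[Section 3.2]{terraces}, where they are
expressed in terms of terraces. Holmes and Salisbury obtain independence by
offering the second chance only on a sparse sublattice. That produces an
inhomogeneous model, and their enhancement argument and local deformation of
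terraces are needed to show that its critical point has moved. Splitting keeps
the model homogeneous, so this question does not arise.

Splitting an edge or a site into independent copies is a known device in
Bernoulli percolation; see Martineau and Severo \cite{MS19} and Gomes, Sanchis
and Silva \cite{GSS}. The uses closest to ours are those of Gomes, Pereira and
Sanchis \cite{GPS} and of de Lima, Ungaretti and Vares \cite{LUV}, who obtain
strict inequalities between dimensions $d$ and $d+1$ in this way. These last two
papers explore a cluster step by step, and let its lift drift in the new
direction. That suffices to produce an infinite cluster, but in our setting
clusters are infinite anyway and upward drift must be prevented. Our detours
return to the layer they started from, which also makes an exploration
unnecessary. For general results on dominating product measures by dependent
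fields, which we will not need, see \cite{LSS}.

\section{Detours}
\label{sec:detours}
Since the two models have the same critical point, we work from now on with the
half-orthant model. For $A\subset\Z^n$, let $G(A)$ be the half-orthant graph on
$\Z^n$ whose set of open sites is $A$. Thus, for each $i\in[n]$, it has an arrow
$z\to z+e_i$ for every $z\in\Z^n$, and an arrow $z\to z-e_i$ for every $z\in A$.
Write $\mc{C}_o(A)$ for the cluster of the origin in $G(A)$.

Points of $\Z^{d+1}$ will be written as $(x,t)$, with $x\in\Z^d$ and $t\in\Z$.
Let
\[
W=\{o,-e_1,\dots,-e_d\}\subset\Z^d .
\]

\begin{definition}[Passable site]
\label{def:passable}
Let $A\subset\Z^{d+1}$. A site $x\in\Z^d$ is \emph{$A$-passable} if
$(x,0)\in A$, or if $(x+w,1)\in A$ for every $w\in W$.
\end{definition}

\begin{lemma}
\label{lem:detour}
Let $A\subset\Z^{d+1}$, and let $B\subset\Z^d$ consist of $A$-passable sites.
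Then $\mc{C}_o(B)\times\{0\}\subset\mc{C}_o(A)$.
\end{lemma}

\begin{proof}
It is enough to find, for each arrow $x\to y$ of $G(B)$, a directed path in
$G(A)$ from $(x,0)$ to $(y,0)$. If $y=x+e_i$, or if $y=x-e_i$ and $(x,0)\in A$,
then $(x,0)\to(y,0)$ is itself an arrow of $G(A)$.

In the remaining case $y=x-e_i$, $x\in B$ and $(x,0)\notin A$. As $x$ is
$A$-passable, both $(x,1)$ and $(x-e_i,1)$ lie in $A$. Therefore
\[
(x,0)\to(x,1)\to(x-e_i,1)\to(x-e_i,0)
\]
is a directed path in $G(A)$: its first step is in direction $e_{d+1}$, and the
other two are taken from sites of $A$. See Figure \ref{fig:detour}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node[circle,draw,fill=black,inner sep=2.5pt,label=right:{$(x,0)$}] (a) at (2.5,0) {};
\node[circle,draw,inner sep=2.5pt,label=right:{$(x,1)$}] (b) at (2.5,1.4) {};
\node[circle,draw,inner sep=2.5pt,label=left:{$(x-e_i,1)$}] (c) at (0,1.4) {};
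\node[circle,draw,fill=gray!50,inner sep=2.5pt,label=left:{$(x-e_i,0)$}] (d) at (0,0) {};
\draw[->,thick] (a)--(b);
\draw[->,thick] (b)--(c);
\draw[->,thick] (c)--(d);
\draw[->,dashed] (a)--(d);
\end{tikzpicture}
\caption{The dashed arrow is missing because the black site is closed. It is
replaced by a detour through two open (white) sites. The state of the grey site
is irrelevant.}
\label{fig:detour}
\end{figure}

\section{Splitting}
\label{sec:splitting}
Call a random subset $A$ of $\Z^n$ a \emph{Bernoulli set of density $s$} if the
events $\{z\in A\}$, $z\in\Z^n$, are independent and each has probability $s$.
In that case $G(A)$ is the half-orthant model on $\Z^n$ with parameter $1-s$.

\begin{proposition}
\label{prop:coupling}
Let $p\in(0,1)$. On a single probability space one can construct a Bernoulli set
$A\subset\Z^{d+1}$ of density $1-p$, and a Bernoulli set $B\subset\Z^d$ of
density $1-g_d(p)$, such that every site of $B$ is $A$-passable.
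\end{proposition}

We first deduce the theorem, and then give the construction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p\in(p_c(d+1),1)$, and let $A$ and $B$ be as in Proposition
\ref{prop:coupling}. By Theorem \ref{thm:phase}(II) in dimension $d+1$, applied
to $L_o$, there is a.s.\ an integer $k$ with $(ke_1,0)\notin\mc{C}_o(A)$. Lemma
\ref{lem:detour} gives $ke_1\notin\mc{C}_o(B)$, so $\mc{C}_o(B)\ne\Z^d$ a.s.
Since $G(B)$ is the half-orthant model on $\Z^d$ with parameter $g_d(p)$,
Theorem \ref{thm:phase}(I) forces $g_d(p)\ge p_c(d)$.

Letting $p\downarrow p_c(d+1)$ and using the continuity of $g_d$, we obtain the
first inequality of the theorem. The second holds because $0<p_c(d+1)<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
Let $r=1-p^{1/(d+1)}$. Take independent $\{0,1\}$-valued random variables
$X_{y,w}$, indexed by $y\in\Z^d$ and $w\in W$, with $\P(X_{y,w}=1)=r$. Define
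$A$ on $\Z^d\times\{1\}$ by
\begin{equation}
\label{Adef}
(y,1)\in A\iff X_{y,w}=1\text{ for some }w\in W.
\end{equation}
Put each other site of $\Z^{d+1}$ into $A$ with probability $1-p$, these choices
being independent of each other and of the $X_{y,w}$. Different sites $y$ use
different variables in \eqref{Adef}, and $\P((y,1)\notin A)=(1-r)^{d+1}=p$
because $|W|=d+1$. So $A$ is a Bernoulli set of density $1-p$.

Now define $B\subset\Z^d$ by
\begin{equation}
\label{Bdef}
x\in B\iff (x,0)\in A,\ \text{ or }\ X_{x+w,w}=1\text{ for every }w\in W.
\end{equation}
By \eqref{Adef}, $X_{x+w,w}=1$ implies $(x+w,1)\in A$. Hence every site of $B$
is $A$-passable.

A given variable $X_{y,w}$ occurs in \eqref{Bdef} for exactly one $x$, namely
$x=y-w$, and the state of $(y,0)$ occurs only for $x=y$. The events
$\{x\in B\}$, $x\in\Z^d$, are thus determined by disjoint families of
independent random variables, so they are independent. Finally,
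\[
\P(x\notin B)=p\,(1-r^{d+1})=g_d(p).\qedhere
\]
\end{proof}

\begin{remark}
The argument of \cite{terraces} shows that two layers are already enough to
raise the critical point, and so does ours. Indeed, by continuity there is a
$p\in(p_c(d),1)$ with $g_d(p)<p_c(d)$, and for this $p$ we have
$\mc{C}_o(B)=\Z^d$ a.s. The paths of Lemma \ref{lem:detour}, followed if
necessary by a step $e_{d+1}$, then join the origin to every site of
$\Z^d\times\{0,1\}$ without leaving that slab.
\end{remark}

\end{document}
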